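\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\dpw}{dpw}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\fref}[1]{f_{\ref*{#1}}}
\newcommand{\detours}[3]{P_{#1}(#2\to #3)}

\title{A short proof that $h$-semicomplete digraphs\\ of large directed pathwidth contain $k$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{$h$-semicomplete} digraph, no vertex has more than $h$ non-neighbors.
Gomes, Lopes, and Mnich [arXiv 2026] recently proved that such a digraph contains a \emph{$k$-triple} once its directed pathwidth exceeds $(h+1)\cdot k\cdot 2^{27k+9}$, and that the triple can be found in polynomial time.
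Their proof passes through the tangles and short jungles of Fomin and Pilipczuk [JCTB 2019].

We give a short, self-contained proof that needs neither.
We sort the vertices by their out-degrees in an auxiliary tournament.
One greedy pass over this ordering yields a narrow path decomposition or a large matching, and a direct count turns the matching into a triple.
The proof also strengthens the theorem: the threshold drops to $440h+22k\cdot 2^{5k}$, which is additive in $h$, and the run time on $n$ vertices drops to $\Ocal(\min\{k,\log n\}\cdot n^2)$.
\end{abstract}

\noindent\textbf{Keywords.} Semicomplete digraphs, directed pathwidth, triples, degree orderings

\section{Introduction}\label{sec:intro}

A width parameter is most useful when large width forces a concrete structure.
The model is the Grid Theorem of Robertson and Seymour~\cite{RS86}, by which a graph has small treewidth or a large grid minor.
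An algorithm can then use dynamic programming in the first case and exploit the grid in the second.
In digraphs this plan often fails at the first step.
For instance, \textsc{Arc-Disjoint Paths} is W[1]-hard in the number of paths already on acyclic digraphs~\cite{Slivkins10}.

The plan does work for \emph{semicomplete} digraphs, in which every two vertices are adjacent.
There the role of the grid is played by the \emph{$k$-triple}, which consists of three disjoint $k$-sets $A$, $B$, $C$ with all arcs from $A$ to $B$, all arcs from $B$ to $C$, and a perfect matching from $C$ to $A$.
Fradkin and Seymour~\cite{FS13} proved that large directed pathwidth forces a highly connected set called a \emph{jungle}, and that a large jungle forces a $k$-triple.
The second step, which they attribute to Chudnovsky, Scott, and Seymour, uses Ramsey's theorem.
Pilipczuk~\cite{Pilipczuk13} simplified the first step by sorting the vertices by out-degree; see also Fomin and Pilipczuk~\cite{FP19}.
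That method finds a narrow path decomposition, a \emph{degree tangle}, or a \emph{matching tangle}, and it converts each kind of tangle into a jungle with short paths.
Triples are then used to find irrelevant vertices in routing problems~\cite{FP19,GLS25}.

Kitsunai, Kobayashi, and Tamaki~\cite{KKT15} introduced \emph{$h$-semicomplete} digraphs, where each vertex may have up to $h$ non-neighbors.
By random sampling, they showed that large directed pathwidth survives in some semicomplete subgraph, so that triples are forced in this class too.
Gomes, Lopes, and Mnich~\cite{GLM26} then obtained a single-exponential bound and an efficient algorithm.
Their main theorem says that an $n$-vertex $h$-semicomplete digraph of directed pathwidth greater than $(h+1)\cdot k\cdot 2^{27k+9}$ has a $k$-triple, and that one can be found in time $\min\{(h+1)^3\cdot 2^{\Ocal(k)}\cdot n^2,\Ocal(n^5)\}$.

Their proof, the only one we know, has several stages.
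It builds a special semicomplete completion of the digraph and obtains a short jungle of the completion through the two kinds of tangles.
Inside the jungle, it finds a set with many common in- and out-neighbors by the method of conditional expectations.
It then extracts candidates for the matching of the triple from the paths of the jungle.
Finally, with the help of K\H{o}nig's Theorem, it repairs the candidates that exist only in the completion.

\paragraph{Our contributions.}
We go from the out-degree ordering straight to the triple, and prove the following.

\begin{theorem}[Simplified]\label{thm:simplified}
For all integers $k\ge1$ and $h\ge0$, an $n$-vertex $h$-semicomplete digraph of directed pathwidth greater than $440h+22k\cdot2^{5k}$ has a $k$-triple, and one can be found in time $\Ocal(\min\{k,\log n\}\cdot n^2)$.
\end{theorem}

Each of $440$ and $22k\cdot 2^{5k}$ is smaller than $k\cdot2^{27k+9}$, and our run time is at most both $\Ocal(k\cdot n^2)$ and $\Ocal(n^2\log n)$.
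Hence Theorem~\ref{thm:simplified} implies the theorem of Gomes, Lopes, and Mnich, including its algorithmic part.
The proof consists of two short lemmas and uses no result from the papers above.

\paragraph{Further research.}
There are $h$-semicomplete digraphs without a $k$-triple that have directed pathwidth at least $h$, and tournaments without a $k$-triple that have directed pathwidth $2^{(2/3-o(1))k}$~\cite[Section~5.4]{GLM26}.
Together with Theorem~\ref{thm:simplified}, these examples show that the optimal threshold has the form $\Theta(h)+2^{\Theta(k)}$.
Gomes, Lopes, and Mnich ask for the right constant in the exponent.
We narrow its range from $[2/3,27]$ to $[2/3,5]$, but its value remains open.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument and credits the ideas that it borrows, and Section~\ref{sec:prelim} contains the definitions.
The two lemmas are proved in Sections~\ref{sec:greedy} and~\ref{sec:triples}, and the latter ends with the full version of Theorem~\ref{thm:simplified}.

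\section{Overview of our techniques}\label{sec:overview}

For this outline, assume that the digraph is a tournament.
In general, we measure out-neighborhoods in a tournament that agrees with the digraph as far as possible, at an additive cost of $2h+1$ (Observation~\ref{obs:detours}).

\paragraph{Decomposing along an ordering.}
We sort the vertices by non-decreasing out-degree, following Pilipczuk~\cite{Pilipczuk13}.
If no large matching goes from a prefix of the ordering to the remaining vertices, then the directed pathwidth is small (Lemma~\ref{lem:greedy}).
This principle is known.
Razgon~\cite[Section~5]{Razgon15} proves it for undirected graphs, and it underlies the approximation algorithm in~\cite{Pilipczuk13,FP19}.
Both build the bags from vertex covers that are chosen consistently along the ordering.
We use a greedy rule instead, in which each vertex selects its farthest available out-neighbor.

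\paragraph{Finding heavy arcs.}
We are left with a large matching in which every head has out-degree at least that of every tail.
Let $W$ be the set of its tails.
An arc $(x,y)$ is \emph{heavy} if a constant fraction of $W$ lies in $N^+(y)\setminus N^+(x)$, that is, forms directed triangles with the arc.
Take an arc $(c,a)$ of the matching whose tail dominates at most half of $W$.
If $a$ dominates most of $W$, then $(c,a)$ is heavy.
Otherwise some $v\in W$ dominates a large set $F\subseteq W$ that $a$ misses.
As the out-degree of $a$ is at least that of $v$, there are then many paths $(a,w,v)$.
Each such $w$ splits $F$ in two, and the larger part makes $(a,w)$ or $(w,v)$ heavy.

Obtaining paths of length two from out-degrees is standard~\cite{Pilipczuk13}.
Splitting a set by the middle vertex of such a path is an idea from the repair stage of Gomes, Lopes, and Mnich~\cite[Section~5.2]{GLM26}.
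What we add is that this step, applied to the tails of the matching, does all the work that was previously done by tangles and jungles.

\paragraph{From heavy arcs to a triple.}
The argument survives the deletion of $\Ocal(k)$ vertices, so it gives $11k$ disjoint heavy arcs.
Some $k$ of them form triangles with the same $k$ vertices of $W$, and this is a $k$-triple.
The count is that of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}, in the unbalanced form of \v{C}ul\'{\i}k~\cite{Culik56}.
Triples are assembled by a similar count in~\cite{GLM26}, but from exponentially many arcs and $8k$ candidates for the middle set.
We exchange the two sizes.
As a result, the set of vertices to be avoided is much smaller than $F$, and $h$ enters the bound only additively.

\section{Definitions and preliminaries}\label{sec:prelim}

\paragraph{Digraphs.}
Our digraphs are finite and non-empty, have no loops or parallel arcs, and are stored as adjacency matrices.
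Opposite arcs $(u,v)$ and $(v,u)$ are allowed.
An arc $(u,v)$ goes from its \emph{tail} $u$ to its \emph{head} $v$, and a \emph{matching} is a set of arcs no two of which share an end.
We write $N^+_D(v)$ and $N^-_D(v)$ for the sets of out- and in-neighbors of $v$ in $D$, and $\deg^+_D(v)=|N^+_D(v)|$.
The subgraph induced by $X$ is $D[X]$, the one induced by the other vertices is $D\setminus X$, and $[n]=\{1,\dots,n\}$.
Two distinct vertices with no arc between them are \emph{non-neighbors}, and $D$ is \emph{$h$-semicomplete} if no vertex has more than $h$ non-neighbors.
A \emph{tournament} has exactly one arc between every two vertices.
Counting its arcs gives the following.

\begin{observation}\label{obs:average}
A tournament on $N$ vertices has average out-degree $(N-1)/2$.
\end{observation}

As in~\cite{GLM26}, we write $\detours{D}{x}{y}=N^+_D(x)\cap N^-_D(y)$ for the set of middle vertices of the \emph{detours}, or paths of length two, from $x$ to $y$.

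\begin{definition}[Reference tournament]\label{def:reference}
A \emph{reference tournament} of a digraph $D$ is obtained from $D$ by deleting one arc from each pair of opposite arcs and adding one arc between each pair of non-neighbors.
All choices are arbitrary.
\end{definition}

The next observation is our only use of $h$-semicompleteness.

\begin{observation}\label{obs:detours}
Let $T$ be a reference tournament of an $h$-semicomplete digraph $D$, and let $x$ and $y$ be distinct vertices.
Then all but at most $2h+1$ vertices of $N^+_T(x)\setminus N^+_T(y)$ lie in $\detours{D}{x}{y}$.
\end{observation}

\begin{proof}
Discard $y$ and the non-neighbors of $x$ and of $y$ in $D$.
For each remaining $z\in N^+_T(x)\setminus N^+_T(y)$, both $(x,z)$ and $(z,y)$ are arcs of $T$.
Neither joins non-neighbors of $D$, so both are arcs of $D$.
\end{proof}

\paragraph{Path decompositions and triples.}
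We use the same two notions as~\cite{FS13,GLM26}.

\begin{definition}[Directed pathwidth]\label{def:dpw}
A sequence $(X_1,\dots,X_r)$ of vertex sets of $D$, the \emph{bags}, is a \emph{path decomposition} of $D$ if
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:interval} for each vertex $v$, the indices $p$ with $v\in X_p$ form a non-empty interval, and
\item\label{it:arcs} for each arc $(u,v)$, there are indices $p\ge q$ with $u\in X_p$ and $v\in X_q$.
\end{enumerate}
Its \emph{width} is $\max_p|X_p|-1$, and the least possible width is the \emph{directed pathwidth} $\dpw(D)$.
\end{definition}

\begin{definition}[$k$-triple]\label{def:triple}
Pairwise disjoint sets $A,B,C\subseteq V(D)$ of size $k$ form a \emph{$k$-triple} $(A,B,C)$ if $D$ has all arcs from $A$ to $B$, all arcs from $B$ to $C$, and a matching of $k$ arcs from $C$ to $A$.
\end{definition}

\section{A greedy algorithm for path decompositions}\label{sec:greedy}

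The lemma of this section holds for every ordering of every digraph.

\begin{lemma}\label{lem:greedy}
Given a digraph $D$, an ordering $(v_1,\dots,v_n)$ of its vertices, and an integer $L\ge1$, one can find in time $\Ocal(n^2)$ either
\begin{enumerate}[nosep]
\item a path decomposition of $D$ of width less than $2L$, or
\item a matching of $L$ arcs of $D$ from $\{v_1,\dots,v_p\}$ to $\{v_{p+1},\dots,v_n\}$, for some $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We select arcs in steps $i=1,\dots,n$.
In step $i$, an arc $(v_i,v_j)$ is \emph{available} if $j>i$ and $v_j$ is not the head of an arc selected earlier.
If some arc is available, we select the one with the largest $j$.
The selected arcs have distinct tails and distinct heads.
Hence, for each $p\in[n]$, the set $M_p$ of selected arcs $(v_i,v_j)$ with $i\le p<j$ is a matching.
If some $M_p$ has at least $L$ arcs, we have the second outcome.

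Otherwise, let $X_p$ consist of $v_p$ and the ends of the arcs of $M_p$, so that $|X_p|<2L$.
We check that $(X_1,\dots,X_n)$ is a path decomposition.
The vertex $v_i$ lies in $X_i$, in $X_{i'},\dots,X_{i-1}$ if an arc $(v_{i'},v_i)$ is selected, in $X_i,\dots,X_{j-1}$ if an arc $(v_i,v_j)$ is selected, and in no other bag.
This gives condition~\ref{it:interval}.

For condition~\ref{it:arcs}, let $(v_i,v_j)$ be an arc of $D$.
If $i>j$, the bags $X_i$ and $X_j$ suffice, so let $i<j$.
If $v_j$ is the head of an arc selected in step $i$ or earlier, then that arc is in $M_i$, and $v_i,v_j\in X_i$.
If not, then $(v_i,v_j)$ was available in step $i$ but lost to an arc $(v_i,v_{j'})$ with $j'>j$.
That arc is in $M_j$, and $v_i,v_j\in X_j$.

Each step, each set $M_p$, and each bag takes time $\Ocal(n)$.
\end{proof}

\section{Finding \texorpdfstring{$k$}{k}-triples from the out-degree ordering}\label{sec:triples}

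We first show that the matching of Lemma~\ref{lem:greedy} yields a triple when the ordering is by out-degree, and then deduce the main theorem.

\begin{lemma}\label{lem:matching}
For integers $k\ge1$ and $h\ge0$, put $\fref{lem:matching}(k,h)=11(20h+k\cdot2^{5k})$.
Let $D$ be an $n$-vertex $h$-semicomplete digraph with a reference tournament $T$.
Let $M$ be a matching of $\fref{lem:matching}(k,h)$ arcs of $D$ such that $\deg^+_T(a)\ge\deg^+_T(c)$ whenever $a$ is the head of some arc of $M$ and $c$ is the tail of some arc of $M$.
Then $D$ has a $k$-triple, and one can be found from $D$, $T$, and $M$ in time $\Ocal(k\cdot n^2)$.
\end{lemma}

\begin{proof}
Put $t=20h+k\cdot2^{5k}$ and $s=t+2h+1$.
Since $k\cdot 2^{5k}\ge32k$, we have
\begin{equation}\label{eq:t}
t\ge20h+22k+10,\qquad\text{or equivalently,}\qquad 11t-22k\ge10s.
\end{equation}
Let $W$ be the set of the $11t$ tails of $M$.
Call an arc $(x,y)$ of $D$ \emph{heavy} if at least $s$ vertices of $W$ lie in $N^+_T(y)\setminus N^+_T(x)$.

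\begin{claim}\label{clm:heavy}
For every set $Z$ of at most $22k$ vertices, $D\setminus Z$ contains a heavy arc.
\end{claim}

\begin{proof}[Proof of the claim]
By~\eqref{eq:t}, some $10s$ arcs of $M$ have no end in $Z$.
Let $W'$ be the set of their tails.
By Observation~\ref{obs:average} for $T[W']$, some $c\in W'$ has $|N^+_T(c)\cap W'|<5s$.
Let $(c,a)$ be the arc of $M$ with tail $c$.
If $|N^+_T(a)\cap W'|\ge6s$, then $(c,a)$ is a heavy arc of $D\setminus Z$.

Otherwise, $Y=W'\setminus N^+_T(a)$ has at least $4s+1$ vertices.
By Observation~\ref{obs:average} for $T[Y]$, there is $v\in Y$ such that $F=N^+_T(v)\cap Y$ has size at least $2s$.
Note that $F\subseteq N^+_T(v)\setminus N^+_T(a)$.
As $a$ is a head and $v$ is a tail of $M$, we have $\deg^+_T(a)\ge\deg^+_T(v)$, and therefore
\[
|N^+_T(a)\setminus N^+_T(v)|\;\ge\;|N^+_T(v)\setminus N^+_T(a)|\;\ge\;2s.
\]
Observation~\ref{obs:detours} now gives $|\detours{D}{a}{v}|\ge2s-(2h+1)>t>22k$, so we can pick $w\in\detours{D}{a}{v}\setminus Z$.
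Both $(a,w)$ and $(w,v)$ are arcs of $D\setminus Z$, and $w$ splits $F$ into the two sets (see Figure~\ref{fig:split})
\[
F\cap N^+_T(w)\subseteq N^+_T(w)\setminus N^+_T(a)
\qquad\text{and}\qquad
F\setminus N^+_T(w)\subseteq N^+_T(v)\setminus N^+_T(w).
\]
One of them has at least $s$ vertices.
If it is the first, then $(a,w)$ is heavy, and if it is the second, then $(w,v)$ is heavy.
\end{proof}

Apply the claim $11k$ times, with $Z$ the set of ends of the arcs found so far.
This gives a matching of heavy arcs $(c_1,a_1),\dots,(c_{11k},a_{11k})$.
By Observation~\ref{obs:detours}, each set $B_i=W\cap\detours{D}{a_i}{c_i}$ has size at least $s-(2h+1)=t$.

For $b\in W$, let $d(b)$ be the number of indices $i$ with $b\in B_i$.
Then $\sum_{b\in W}d(b)\ge11k\cdot t=k|W|$.
Since $\binom{d}{k}\ge d-(k-1)$ for every integer $d\ge0$, we obtain
\[
\sum_{I\subseteq[11k],\;|I|=k}\;\Bigl|\bigcap_{i\in I}B_i\Bigr|
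\;=\;\sum_{b\in W}\binom{d(b)}{k}
\;\ge\;k|W|-(k-1)|W|\;=\;|W|\;\ge\;k\cdot2^{5k}.
\]
The sum on the left has $\binom{11k}{k}\le(11e)^k<2^{5k}$ terms.
So for some $I$ of size $k$, the intersection $\bigcap_{i\in I}B_i$ contains a set $B$ of size $k$.
Let $A=\{a_i\mid i\in I\}$ and $C=\{c_i\mid i\in I\}$.
Then $D$ has all arcs from $A$ to $B$ and from $B$ to $C$, and the arcs $(c_i,a_i)$ with $i\in I$ match $C$ to $A$.
The sets $A$ and $C$ are disjoint because these arcs form a matching, and $B$ avoids both because $D$ has no loops.
Thus $(A,B,C)$ is a $k$-triple.

As for the run time, each of the $11k$ applications of the claim takes time $\Ocal(n^2)$ by following its proof.
There are fewer than $2^{5k}\le|W|\le n$ sets $I$, and each is tested in time $\Ocal(k\cdot n)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.8pt},
  arc/.style={-{Latex},thick},
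  many/.style={-{Latex},line width=1.4pt,gray}]
\node[dot,label=below:$c$] (c) at (-2.2,0) {};
\node[dot,label=below:$a$] (a) at (0,0) {};
\node[dot,label=below:$w$] (w) at (3.4,0) {};
\node[dot,label=below:$v$] (v) at (6.8,0) {};
\node[draw] (F1) at (1.7,1.7) {$F\cap N^+_T(w)$};
\node[draw] (F2) at (5.1,1.7) {$F\setminus N^+_T(w)$};
\draw[arc] (c)--(a);
\draw[arc] (a)--(w);
\draw[arc] (w)--(v);
\draw[many] (w)--(F1);
\draw[many] (F1)--(a);
\draw[many] (v)--(F2);
\draw[many] (F2)--(w);
\end{tikzpicture}
\caption{The second case of Claim~\ref{clm:heavy}, drawn for $w\notin F$. Black arcs belong to $D$. A gray arrow stands for all arcs of $T$ in that direction. The larger part of $F$ makes the arc below it heavy.}
\label{fig:split}
\end{figure}

The two lemmas combine into the full version of Theorem~\ref{thm:simplified}.

\begin{theorem}\label{thm:main}
For integers $k\ge1$ and $h\ge0$, put $\fref{thm:main}(k,h)=440h+22k\cdot2^{5k}$.
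Given $k$ and an $n$-vertex $h$-semicomplete digraph $D$, one can find in time $\Ocal(\min\{k,\log n\}\cdot n^2)$ either a path decomposition of $D$ of width at most $\fref{thm:main}(k,h)$ or a $k$-triple of $D$.
In particular, $D$ has a $k$-triple whenever $\dpw(D)>\fref{thm:main}(k,h)$.
\end{theorem}

\begin{proof}
Since $\fref{thm:main}$ increases with $h$, we may take $h$ to be the largest number of non-neighbors of a vertex of $D$.
If $n\le2^{5k}$, the single bag $V(D)$ is a path decomposition of the required width.
So assume that $n>2^{5k}$, and hence $k<\log_2n$.

Build a reference tournament $T$ of $D$ and sort the vertices by non-decreasing out-degree in $T$.
Apply Lemma~\ref{lem:greedy} to $D$ with this ordering and $L=\fref{lem:matching}(k,h)$.
Its first outcome is a path decomposition of $D$ of width less than $2L=\fref{thm:main}(k,h)$.
Its second outcome is a matching of $L$ arcs of $D$ in which all tails precede all heads, and Lemma~\ref{lem:matching} turns this matching into a $k$-triple.
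That last step takes time $\Ocal(k\cdot n^2)$, and all other steps take time $\Ocal(n^2)$.
\end{proof}

\end{document}
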